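# A short proof of the Sauer–Thom spectral sequence for measured groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauer and Thom constructed a Hochschild–Serre spectral sequence for strong extensions $1\to S\to G\to Q\to 1$ of discrete measured groupoids. Their proof rests on an ergodic-theoretic lemma that lifts local sections of $Q$ to $G$. We give a short proof that needs no such lifts. The groupoid $Q$ acts by right translation on the coset space $G/S$, and the spectral sequence is the ordinary change-of-rings spectral sequence of the resulting bimodule. Neither ergodicity nor invariance of the measure is used.

## 1. Introduction

### Definitions

A *groupoid $G$ on $(X,\mu)$* is a standard Borel groupoid with unit space $X\subset G$, countable-to-one range and source maps $r,s$, and a quasi-invariant probability measure $\mu$ on $X$. Quasi-invariance means that, for Borel $E\subset G$, the set $r(E)$ is null if and only if $s(E)$ is. We then call $E$ null. The discrete measured groupoids of [ST] are those for which $\mu$ is invariant.

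A *bisection* is a Borel subset of $G$ on which $r$ and $s$ are injective. We use the Lusin–Novikov theorem [K, 18.10]: a countable-to-one Borel map between standard Borel spaces has Borel image, and its domain is a countable union of Borel sets on which it is injective. In particular, $G$ is a countable union of bisections.

The *groupoid ring* $R_G$ consists of the bounded Borel functions $G\to\mathbb C$ supported in finitely many bisections, modulo null sets, under convolution. It contains $L^\infty(X)$, and $1_U1_V=1_{UV}$ for bisections $U,V$. It acts on the space $L^0(X)$ of all measurable functions, modulo null sets, by
$$(ah)(x)=\sum_{r(g)=x}a(g)\,h(s(g)).$$

Every $L^\infty(X)$-module carries the *rank pseudometric*
$$d(m,m')=\inf\{\mu(X\setminus E): 1_Em=1_Em'\}.$$
The module is *complete* if $d$ is a complete metric. As in [ST], $H^n(G,-)$ is the $n$-th right derived functor of $\operatorname{Hom}_{R_G}(L^0(X),-)$ on the category of complete left $R_G$-modules. If $\mu$ is invariant, $\mathcal U(G)$ denotes the algebra of operators affiliated with the von Neumann algebra of $G$.

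### The theorem

**Theorem.** *Let $G$ and $Q$ be groupoids on $(X,\mu)$ and $(Y,\nu)$. Let $\theta:G\to Q$ be a Borel homomorphism with $\theta_*\mu\ll\nu$ and kernel $S=\theta^{-1}(Y)$. Assume that*
$$\theta \text{ maps } r^{-1}(x) \text{ onto } r^{-1}(\theta(x)) \text{ for almost every } x\in X. \tag{1}$$
*Then, for every complete $R_G$-module $M$, the groups $H^q(S,M)$ are naturally complete $R_Q$-modules, and there is a first quadrant spectral sequence, natural in $M$,*
$$E_2^{pq}=H^p\bigl(Q,H^q(S,M)\bigr)\ \Longrightarrow\ H^{p+q}(G,M).$$
*If $\mu$ is invariant and $M=\mathcal U(G)$, it is a spectral sequence of right $\mathcal U(G)$-modules.*

The main theorem of Sauer and Thom [ST, Theorem 4.7] is the case of a *strong extension*. There one assumes in addition that the measures are invariant, that $\theta_*\mu=\nu$, that $G$ is ergodic, and that $S$ is ergodic on almost every fibre of $X\to Y$. Condition (1) is their "pointwise surjectivity" with the arrows inverted: arrows of $Q$ lift at almost every prescribed point (see [ST, Definition 3.7] and its use in Lemma 3.10 there).

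### Previous work

For groups, the spectral sequence is due to Lyndon and Hochschild–Serre [HS]. For measured groupoids, the only proof I know is that of [ST]. It applies Grothendieck's spectral sequence after the following preparations.

* Local sections of $Q$ are lifted to *injective* local sections of $G$ (Lemma 3.10). This uses a decomposition of ergodic groupoids into global bisections (Lemmas 3.1, 3.2), disintegration and a Rokhlin product decomposition of the measure, and an exhaustion argument run measurably over the ergodic components of $S$ (Lemma 3.8, Remark 3.9).
* The lifts are turned into a module structure through a presentation of the groupoid ring (Lemma 4.2). The invariants are identified by factorizing local sections (Lemma 3.14, Remark 3.15).
* Injectives are built by transfinite induction (Lemma 4.4), and an exact left adjoint is built from Thom's completion functor [T].

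There are related results for topological groupoids, for example [Mi, BKT]. Sánchez-Peralta [SP] has generalized one of the group-theoretic corollaries of [ST]. These works concern different statements.

### What is new

For groups $\Lambda\lhd\Gamma$, the spectral sequence comes from the identity $\mathbb C\Gamma\otimes_{\mathbb C\Lambda}\mathbb C=\mathbb C[\Gamma/\Lambda]$. Our key step, Lemma 3, is an elementary measured version of it. There is an $(R_G,R_Q)$-bimodule $B$ with two rank-dense embeddings
$$R_G\otimes_{R_S}L^0(X)\ \hookrightarrow\ B\ \hookleftarrow\ L^0(X)\otimes_{L^\infty(Y)}R_Q .$$
The first gives $H^*(S,M)=\operatorname{Ext}^*_{R_G}(B,M)$, on which $R_Q$ acts automatically. The second shows that $B$ is flat over $R_Q$, up to an error that complete modules cannot detect.

All the preparations listed above are thereby avoided. We use no result of [ST] or [T], and we never complete a module. The additional hypotheses of a strong extension turn out to be unnecessary.

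The general tools are standard. The double complex in §4 is that of Cartan–Eilenberg [CE, Chapter XVI]. The space underlying $B$ is the usual correspondence of a groupoid homomorphism; see [Mi, MS] for its use with ample groupoids, where Lemma 2 also has an analogue. Working modulo negligible modules goes back to Sauer [S]. Lemma 1(b) is due to Thom [T, Theorem 2.7], and the injective hull argument in Lemma 1(c) is familiar from torsion theory. As in [ST], flatness over $L^0(Y)$ comes from von Neumann regularity.

## 2. Complete modules

Call an element $m$ of an $L^\infty(X)$-module *negligible* if $d(m,0)=0$. Equivalently, $X$ is covered by countably many Borel sets $E$ with $1_Em=0$. A module is negligible if all its elements are. This property passes to submodules, quotients and direct sums. Every homomorphism from a negligible module to a complete module is zero.

**Lemma 1.**

(a) *An $L^\infty(X)$-module $M$ is complete if and only if $M\to\prod_n1_{X_n}M$ is bijective for every countable Borel partition $(X_n)$ of $X$.*

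(b) *Kernels and cokernels of homomorphisms between complete modules are complete.*

(c) *The ordinary injective hull of a complete $R_G$-module is complete.*

*Proof.* (a) Injectivity of all these maps says exactly that $d$ is a metric. If $M$ is complete and $m_n\in1_{X_n}M$, then $\sum m_n$ converges to an element with components $m_n$.

Conversely, suppose the maps are bijective. A Cauchy sequence has a subsequence $(m_n)_{n\geq1}$ with $1_{A_n}m_{n+1}=1_{A_n}m_n$ and $\mu(A_n)>1-2^{-n}$. Put $E_0=\emptyset$ and $E_n=\bigcap_{k\ge n}A_k$. These sets increase to a conull set. The element that agrees with $m_n$ on $E_n\setminus E_{n-1}$ for every $n$ agrees with $m_n$ on all of $E_n$, so it is the limit.

(b) Both sides of the map in (a) are exact functors of $M$.

(c) Let $I$ be the injective hull of $M$. If $1_Em=0$ and $U$ is a bisection, then $1_Um$ is killed by $1_{r(UE)}$ and by $1_{X\setminus r(U)}$. So the negligible elements of $I$ form an $R_G$-submodule. This submodule meets $M$ trivially, hence is zero. Thus the maps in (a) are injective for $I$.

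Given $m_n\in1_{X_n}I$, define a homomorphism from the left ideal $\bigoplus_nR_G1_{X_n}$ to $I$ by $1_{X_n}\mapsto m_n$. It extends to $R_G$, and the image of $1$ has components $m_n$. ∎

By (b), complete modules form an abelian category with the ordinary notion of exactness. By (b) and (c), every complete module has a resolution by complete modules that are injective among *all* $R_G$-modules. Hence
$$H^n(G,M)=\operatorname{Ext}^n_{R_G}(L^0(X),M), \tag{2}$$
with ordinary Ext on the right. From now on, "injective" has its ordinary meaning.

## 3. The coset bimodule

**Lemma 2.** *Every finite subset of $R_G$ lies in a submodule $\bigoplus_{i=1}^k1_{V_i}R_S$, where the $V_i$ are bisections and the sets $V_iS$ are pairwise disjoint. In particular, $R_G$ is a flat right $R_S$-module.*

*Proof.* Let the given functions be supported in the union of bisections $U_1,\dots,U_k$, and put $V_i=U_i\setminus\bigcup_{j<i}U_jS$. The Borel sets $V_iS$ partition $\bigcup_iU_iS$. Cut each function along this partition. A piece $a$ supported in $V_iS$ equals $1_{V_i}(1_{V_i^{-1}}a)$, and $1_{V_i^{-1}}a$ is supported in $S$. This proves the first claim.

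Each $1_{V_i}R_S\cong1_{s(V_i)}R_S$ is projective. So $R_G$ is a directed union of finitely generated projective right $R_S$-modules, and is flat. ∎

Let
$$Z=\{(x,\gamma)\in X\times Q:\ \theta(x)=r(\gamma)\}.$$
By (1), the map $gS\mapsto(r(g),\theta(g))$ identifies $G/S$ with $Z$ over almost every $x$. The groupoids $G$ and $Q$ have commuting left and right actions on $Z$:
$$g\,(s(g),\gamma)=(r(g),\theta(g)\gamma),\qquad (x,\gamma)\,\gamma'=(x,\gamma\gamma').$$

Let $B$ be the space of Borel functions $b:Z\to\mathbb C$ such that $b(x,\cdot)$ has finite support for almost every $x$. Two functions are identified if they agree over almost every $x$. The two actions make $B$ an $(R_G,R_Q)$-bimodule:
$$(ab)(x,\gamma)=\sum_{r(g)=x}a(g)\,b\bigl(s(g),\theta(g)^{-1}\gamma\bigr),\qquad (bc)(x,\gamma)=\sum_{\gamma_1\gamma_2=\gamma}b(x,\gamma_1)\,c(\gamma_2).$$
The sums are finite. They respect null sets because saturations of null sets are null and $\theta_*\mu\ll\nu$.

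Let $\iota:L^0(X)\to B$ be extension by zero along $x\mapsto(x,\theta(x))$. Then
$$(a\,\iota(h))(x,\gamma)=\sum_{r(g)=x,\ \theta(g)=\gamma}a(g)h(s(g)),\qquad (\iota(h)\,c)(x,\gamma)=h(x)c(\gamma).$$
So $\iota$ is left $R_S$-linear and right $L^\infty(Y)$-linear, where $L^\infty(Y)$ acts on $L^0(X)$ through $\theta$. We obtain maps
$$\alpha:R_G\otimes_{R_S}L^0(X)\to B,\qquad a\otimes h\mapsto a\,\iota(h),$$
$$\beta:L^0(X)\otimes_{L^\infty(Y)}R_Q\to B,\qquad h\otimes c\mapsto\iota(h)\,c.$$
Here $\alpha$ is $R_G$-linear and $\beta$ is a map of $(L^\infty(X),R_Q)$-bimodules.

**Lemma 3.** *Both $\alpha$ and $\beta$ are injective, and their cokernels are negligible $L^\infty(X)$-modules.*

*Proof.* For a Borel set $D\subset Z$, let $B_D\subset B$ consist of the functions supported in $D$. We first consider a single bisection.

* For a bisection $V\subset G$, put $D(V)=\{(r(v),\theta(v)):v\in V\}$. The tensor $1_V\otimes h$ depends only on $h|_{s(V)}$, and its image has value $h(s(v))$ at $(r(v),\theta(v))$. So $\alpha$ maps $1_V\otimes L^0(X)$ bijectively onto $B_{D(V)}$.
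* For a bisection $W\subset Q$, put $D'(W)=Z\cap(X\times W)$. The tensor $h\otimes1_W$ depends only on the values $h(x)$ with $\theta(x)\in r(W)$, and its image has value $h(x)$ at $(x,w)\in D'(W)$. So $\beta$ maps $L^0(X)\otimes1_W$ bijectively onto $B_{D'(W)}$.

*Injectivity.* By Lemma 2, every element of the domain of $\alpha$ is a finite sum $\sum1_{V_i}\otimes h_i$ with the $V_iS$ disjoint. The sets $D(V_i)$ are then disjoint, since $(r(v),\theta(v))=(r(v'),\theta(v'))$ implies $v^{-1}v'\in S$. Every element of the domain of $\beta$ is a finite sum $\sum h_i\otimes1_{W_i}$ with the $W_i$ disjoint, and then the $D'(W_i)$ are disjoint. In both cases the images of the summands have disjoint supports, so injectivity follows from the case of one bisection.

*Cokernels.* Countably many sets $D'(W)$ cover $Z$. By (1), countably many sets $D(V)$ cover $Z$ over almost every $x$. Enumerate either family as $D_1,D_2,\dots$. Given $b\in B$, let $E_n$ be the Borel set of those $x$ over which the support of $b$ lies in $D_1\cup\dots\cup D_n$. Since $b(x,\cdot)$ has finite support, the $E_n$ cover almost all of $X$. Moreover, $1_{E_n}b$ lies in $B_{D_1}+\dots+B_{D_n}$, hence in the image. ∎

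## 4. Proof of the theorem

Let $I$ be a complete injective $R_G$-module. The functor $\operatorname{Hom}_{R_G}(-,I)$ is exact and vanishes on negligible modules. Therefore:

> $(\ast)$ It sends maps with negligible kernel to surjections, and maps with negligible kernel and cokernel to isomorphisms.

Put $\Phi I=\operatorname{Hom}_{R_G}(B,I)$. This is a left $R_Q$-module via $(cF)(b)=F(bc)$. The isomorphisms below are natural in $I$.

**Step 1: $\Phi I\cong\operatorname{Hom}_{R_S}(L^0(X),I)$, and $\Phi I$ is a complete $R_Q$-module.**

Applying $(\ast)$ to $\alpha$ shows that $F\mapsto F\circ\iota$ is such an isomorphism. Under it, $f\in L^\infty(Y)$ acts as multiplication by $f\circ\theta\in L^\infty(X)$, which is central in $R_S$.

For a countable Borel partition $(Y_n)$ of $Y$, Lemma 1(a) gives $I=\prod_n(1_{Y_n}\circ\theta)I$ as $R_S$-modules. Since Hom preserves products in its second variable, $\Phi I=\prod_n1_{Y_n}\Phi I$. So $\Phi I$ is complete.

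**Step 2: $\Phi I$ is an injective $R_Q$-module.**

The ring $L^0(Y)$ is the localization of $L^\infty(Y)$ at the almost everywhere nonzero functions. It is von Neumann regular, so all its modules are flat. Hence $L^0(X)$ is flat over $L^\infty(Y)$, and $B_0=\operatorname{im}\beta\cong L^0(X)\otimes_{L^\infty(Y)}R_Q$ is flat over $R_Q$.

By Lemma 3, $C=B/B_0$ is a negligible $L^\infty(X)$-module. So is every $\operatorname{Tor}_i^{R_Q}(C,N)$, since a free resolution of $N$ exhibits it as a subquotient of a direct sum of copies of $C$.

Let $N'\subset N$ be $R_Q$-modules. The kernel of $B\otimes_{R_Q}N'\to B\otimes_{R_Q}N$ is a quotient of $\operatorname{Tor}_1^{R_Q}(B,N/N')$. The latter embeds in $\operatorname{Tor}_1^{R_Q}(C,N/N')$ because $B_0$ is flat. So the kernel is negligible. By $(\ast)$ and the adjunction
$$\operatorname{Hom}_{R_Q}(N,\Phi I)=\operatorname{Hom}_{R_G}(B\otimes_{R_Q}N,I), \tag{3}$$
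every homomorphism $N'\to\Phi I$ extends to $N$.

**Step 3: $\operatorname{Hom}_{R_Q}(L^0(Y),\Phi I)\cong\operatorname{Hom}_{R_G}(L^0(X),I)$.**

Summation over the fibres of $Z\to X$ defines an $R_G$-linear map
$$\varepsilon:B\otimes_{R_Q}L^0(Y)\to L^0(X),\qquad \varepsilon(b\otimes k)(x)=\sum_\gamma b(x,\gamma)\,k(s(\gamma)).$$
Its composite with $B_0\otimes_{R_Q}L^0(Y)\to B\otimes_{R_Q}L^0(Y)$ is the multiplication map $L^0(X)\otimes_{L^\infty(Y)}L^0(Y)\to L^0(X)$. This is bijective, because $L^0(X)$ is already a module over the localization $L^0(Y)$.

So $\varepsilon$ is onto, and its kernel is isomorphic to the negligible $L^\infty(X)$-module $C\otimes_{R_Q}L^0(Y)$. Now apply $(\ast)$ and (3).

**Step 4: the double complex.**

Let $M\to I^\bullet$ be a resolution by complete injective $R_G$-modules. Since $R_G$ is flat over $R_S$ (Lemma 2), each $I^q$ is also injective over $R_S$. By Step 1,
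$$H^q(\Phi I^\bullet)=H^q(S,M).$$
This is an $R_Q$-module, and it is complete by Lemma 1(b).

Let $P_\bullet\to L^0(Y)$ be a free resolution over $R_Q$, and form the first quadrant double complex
$$K^{pq}=\operatorname{Hom}_{R_Q}(P_p,\Phi I^q).$$
By Steps 2 and 3, its cohomology in the $p$-direction is concentrated at $p=0$, where it equals $\operatorname{Hom}_{R_G}(L^0(X),I^q)$. So the total cohomology is $H^*(G,M)$.

Taking cohomology in the $q$-direction first gives a spectral sequence with this abutment and with
$$E_1^{pq}=\operatorname{Hom}_{R_Q}\bigl(P_p,H^q(S,M)\bigr).$$
By (2) for $Q$, its second page is $E_2^{pq}=H^p(Q,H^q(S,M))$.

A homomorphism $M\to M'$ lifts to the injective resolutions, uniquely up to homotopy. So the $R_Q$-modules $H^q(S,M)$, the pages from $E_1$ on, and the filtered abutment are additive functors of $M$.

Finally, let $\mu$ be invariant. Then $\mathcal U(G)$ is a complete Hausdorff topological algebra in the measure topology [N]. In this topology $\sum1_{X_n}=1$, and every series $\sum m_n$ with $m_n\in1_{X_n}\mathcal U(G)$ converges. So $\mathcal U(G)$ is a complete module by Lemma 1(a). Right multiplications are $R_G$-linear, so by functoriality the spectral sequence for $M=\mathcal U(G)$ consists of right $\mathcal U(G)$-modules. ∎

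## 5. Comparison with the original formulation

These remarks are not needed for the proof. The first three show that the theorem can be used wherever [ST] use theirs.

**The action of $Q$ is the same.** Suppose a bisection $W\subset Q$ has a lift as in [ST]. This is a bisection $U\subset G$ with $\theta(U)\subset W$ whose source and range are, up to null sets, the full preimages in $X$ of those of $W$. Evaluating at $(r(u),\theta(u))$ gives $\iota(h)1_W=1_U\,\iota(1_{U^{-1}}h)$. So $1_W$ sends $f\in\operatorname{Hom}_{R_S}(L^0(X),I^q)$ to the map $h\mapsto1_Uf(1_{U^{-1}}h)$. This is the defining formula in [ST, Theorem 4.6].

**The $E_1$-term is the same.** In Step 4 one may instead take any projective resolution $P_\bullet$ in the category of complete $R_Q$-modules. It is exact in the ordinary sense, and $\operatorname{Hom}_{R_Q}(P_p,-)$ is exact on complete modules, so the argument is unchanged. This gives [ST, Remark 4.8].

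**Gaboriau's extension is included.** Let $\Lambda\lhd\Gamma$ be countable groups, and let $\Gamma$ and $\Gamma/\Lambda$ act on probability spaces $X'$ and $Y$, preserving the measures. The projection $(X'\times Y)\rtimes\Gamma\to Y\rtimes(\Gamma/\Lambda)$ satisfies (1) whether or not the actions are ergodic. The separate argument of [ST, Remarks 3.16 and 4.9] is therefore unnecessary.

**The lifting lemma fails in our generality.** Let $G$ and $Q$ be the full equivalence relations on three and two points, with uniform measures, and let $\theta$ come from a surjection. Our theorem applies. But the arrow from the point with two preimages to the point with one has no injective lift defined on both preimages. So the proof above does not rely on the lifting lemma even implicitly.
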